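\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}
\newcommand{\Remarks}{\noindent\textbf{Remarks.} }

\title[Spectral gaps without the sum-product theorem]%
{Fourier decay and spectral gaps\\ without the sum-product theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourgain and Dyatlov proved that the Selberg zeta function of a convex
co-compact hyperbolic surface with limit set of dimension $\delta>0$ has
finitely many zeroes with $\Re s>\delta-\varepsilon_0$, where
$\varepsilon_0>0$ is a function of $\delta$ alone. They also proved power
Fourier decay for the Patterson--Sullivan measure, with an exponent that is
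uniform in the same sense. We give a short proof of both results, for all
$\delta>0$, which uses neither the discretized sum-product theorem nor
microlocal analysis.

The new step is a direct proof of Bourgain's bound on exponential sums over
products. It rests on the norm of a $2\times2$ matrix, the Cauchy--Schwarz
inequality, and a local limit theorem for the scales at which a measure
branches.
\end{abstract}

\maketitle

\addtocounter{section}{1}

The Selberg zeta function of a noncompact convex co-compact hyperbolic surface
$M=\Gamma\backslash\mathbb H^2$ is
$$
Z_M(s)=\prod_{\ell}\prod_{k\geq0}\big(1-e^{-(s+k)\ell}\big),
$$
where $\ell$ runs over the lengths of primitive closed geodesics. Write
$\delta\in[0,1)$ for the dimension of the limit set $\Lambda_\Gamma$. The
product converges absolutely for $\Re s>\delta$ and continues to an entire
function. For $\delta>0$, Naud~\cite{Naud} used the method of
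Dolgopyat~\cite{Dol} to find a strip to the left of $\Re s=\delta$ with
finitely many zeroes. Bourgain--Dyatlov~\cite{BD} showed that its width can be
bounded below in terms of $\delta$. We give an elementary proof of their result:

\begin{theo}\label{t:gap}
For every $\delta\in(0,1)$ there is $\varepsilon_0>0$ with the following
property. If $M$ is any convex co-compact hyperbolic surface whose limit set has
dimension $\delta$, then the set of zeroes of $Z_M$ with
$\Re s>\delta-\varepsilon_0$ is finite.
\end{theo}

\Remarks
1. The proof in~\cite{BD} imports two substantial results. One is an exponential
sum estimate of Bourgain~\cite[Lemma~8.43]{Bou}, which comes from the
discretized sum-product theorem. The other is the theorem of
Dyatlov--Zahl~\cite{DZa} that a fractal uncertainty principle implies a spectral
gap. We use neither. Beyond the convergence of the product above, we quote only
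three textbook facts: the Schottky description of $\Gamma$, the equivariance of
the Patterson--Sullivan measure, and the formula for $Z_M$ as a Fredholm
determinant.

\noindent 2. Dyatlov--Jin~\cite{DJ18} obtained a gap without sum-product
estimates, but its size also depends on the regularity constant of
$\Lambda_\Gamma$. For $\delta$ near $\frac12$, Cohen--Dyatlov~\cite{CD} recently
derived an explicit gap from a two-ends Furstenberg theorem. Our constants are
effective but very small.

\smallskip
As in~\cite{BD}, the gap is deduced from a bound on oscillatory integrals, which
we also prove in its original generality:

\begin{theo}\label{t:fourier}
For every $\delta\in(0,1)$ there is $\varepsilon_1\in(0,\delta)$ with the
following property. Let $M$ be as in Theorem~\ref{t:gap}, with
$\Lambda_\Gamma\subset\mathbb R$ and Patterson--Sullivan measure $\mu$. If
$\varphi\in C^2(\mathbb R;\mathbb R)$ and $g\in C^1(\mathbb R;\mathbb C)$ satisfy
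$$
\|\varphi\|_{C^2}+\|g\|_{C^1}\leq C_{\varphi,g},\qquad
\inf_{\Lambda_\Gamma}|\varphi'|\geq C_{\varphi,g}^{-1},
$$
then, with $C$ depending only on $\Gamma$ and $C_{\varphi,g}$,
$$
\bigg|\int e^{i\xi\varphi}g\,d\mu\bigg|\leq C|\xi|^{-\varepsilon_1}
\quad\text{for }|\xi|>1.
$$
\end{theo}

\Remarks
1. Lequen--Sahlsten~\cite{LS} gave an elementary proof, with an explicit
exponent, for linear phases and $\delta>\frac12$. Power decay for dynamically
defined measures has also been obtained from Dolgopyat estimates and from $L^2$
flattening, with exponents that depend on the measure; see
Algom--Rodriguez Hertz--Wang~\cite{ARW} and Baker--Khalil--Sahlsten~\cite{BKS}.
To our knowledge, the earlier proofs of Theorems~\ref{t:gap}
and~\ref{t:fourier} for general $\delta$ all rely on sum-product or projection
theorems.

\noindent 2. Such theorems now have short proofs, see
Guth--Katz--Zahl~\cite{GKZ} and O'Regan~\cite{OR}, but a further flattening
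argument is needed to reach exponential sums. Orponen--de
Saxc\'e--Shmerkin~\cite{OSS} used stronger projection theorems to find the
optimal number of factors in Bourgain's estimate. Proposition~\ref{p:product}
below bounds the sums directly, with a number of factors that is far from
optimal.

\subsection{The method and its sources}

Consider the average of $e^{i\eta x_1\cdots x_k}$, where the $x_q$ are
independent and not too concentrated. Fix a large base $K$. By pigeonholing, we
may take each $x_q$ to be uniform on a binary tree which branches at the scales
$K^{-j}$, $j\in S_q$, where $S_q\subset\{1,\dots,m\}$ has positive density.

For $k=2$ we gain a constant factor from each pair of branching scales with
$j_1+j_2\approx\log_K|\eta|$, provided the pairs are well separated. There may be
no such pairs, which is the reason for taking more factors. The Cauchy--Schwarz
inequality removes a variable and multiplies $\eta$ by a difference of two of its
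values. By passing to a subtree we can prescribe the possible scales of that
difference. This gives a power saving as soon as
$j_1+\dots+j_l\approx\log_K|\eta|$ has many solutions for some $l\leq k$. A local
limit theorem provides the solutions.

Several ingredients have earlier sources. Regular binary subtrees were studied by
Furstenberg--Weiss~\cite{FW} and Pach--Solymosi--Tardos~\cite{PST}. Pigeonholing
from the leaves to the root, and the study of branching scales, are already part
of~\cite{Bou}. The idea of gaining a constant at each pair of dual scales is
from~\cite{DJ18}. We implement it by the factorization behind the fast Fourier
transform, which Dyatlov--Jin~\cite{DJ17} used for discrete Cantor sets. What we
believe to be new is the way these are combined, through sums of branching
scales, to replace the sum-product theorem.

The reduction of Theorem~\ref{t:fourier} to exponential sums, in
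\S\ref{s:limit} and \S\ref{s:fourier-end}, is a shortened version of the one
in~\cite{BD}. Distortion bounds are read off from the pole of a M\"obius map, as
in~\cite{LS,So}. In \S\ref{s:gap} we use the refined transfer operators of
Dyatlov--Zworski~\cite{DZw}, and the passage from $L^2$ bounds to uniform bounds
familiar from~\cite{Dol,Naud}. Theorem~\ref{t:fourier} was previously applied to
transfer operators by Jakobson--Naud--Soares~\cite{JNS} and Soares~\cite{So}.

\section{Geometry of the limit set}\label{s:limit}

\subsection{Schottky coding}

Since $\delta>0$, the group $\Gamma\subset\mathrm{SL}(2,\mathbb R)$ is
nonelementary. By~\cite[Theorem~15.3]{Bor}, after a conjugation it has the
following description. There is an alphabet $\mathcal A$ of $2r\geq4$ letters,
with an involution $a\mapsto\overline a$ without fixed points. There are disjoint
closed disks $D_a\subset\mathbb C$ centered on $\mathbb R$ and elements
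$\gamma_a\in\Gamma$ such that
\begin{equation}\label{e:schottky}
\gamma_a\big((\mathbb C\cup\{\infty\})\setminus D_{\overline a}^\circ\big)=D_a,
\qquad\gamma_{\overline a}=\gamma_a^{-1}.
\end{equation}
The discrete group $\Gamma$ is freely generated by one element from each pair
$\gamma_a,\gamma_{\overline a}$. The conjugation does not change $Z_M$. In
Theorem~\ref{t:fourier} it amounts to a smooth change of variable near
$\Lambda_\Gamma$ and a smooth positive factor in $\mu$, which can be absorbed
into $\varphi$ and $g$.

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\leq CY$, and $X\asymp Y$ if
$X\lesssim Y\lesssim X$. Unless stated otherwise, $C$ depends only on the data
$D_a,\gamma_a$. We also use the following notation:
\begin{itemize}
\item $I_a:=D_a\cap\mathbb R$ and $\mathcal I:=\bigcup_aI_a$.
\item A \emph{word} is a string $\mathbf a=a_1\dots a_n$ with $n\geq1$ and
$a_{j+1}\neq\overline{a_j}$. We put
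$\gamma_{\mathbf a}:=\gamma_{a_1}\cdots\gamma_{a_n}$ and
$\overline{\mathbf a}:=\overline{a_n}\dots\overline{a_1}$, so that
$\gamma_{\overline{\mathbf a}}=\gamma_{\mathbf a}^{-1}$.
\item $I_{\mathbf a}:=\gamma_{a_1}\cdots\gamma_{a_{n-1}}(I_{a_n})$ and
$U_{\mathbf a}:=\mathcal I\setminus I_{\overline{a_n}}$.
\end{itemize}
By~\eqref{e:schottky}, if $\mathbf{ab}$ is a word then
$I_{\mathbf b}\subset U_{\mathbf a}$ and
$\gamma_{\mathbf a}(I_{\mathbf b})=I_{\mathbf{ab}}\subset I_{\mathbf a}$. The
intervals of two words are disjoint unless one word is a prefix of the other. The
limit set consists of the points which lie in $I_{\mathbf a}$ for arbitrarily
long words $\mathbf a$. For each word we fix a point
$x_{\mathbf a}\in I_{\mathbf a}\cap\Lambda_\Gamma$.

The Patterson--Sullivan measure $\mu$, based at $i\in\mathbb H^2$, is a
probability measure on $\Lambda_\Gamma$. In terms of
$d\nu:=(1+x^2)^\delta d\mu$, its equivariance~\cite[Lemma~14.2]{Bor} reads
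\begin{equation}\label{e:conformal}
\int_{\gamma(E)}f\,d\nu=\int_E(f\circ\gamma)(\gamma')^\delta\,d\nu
\end{equation}
for $\gamma\in\Gamma$, Borel sets $E$, and bounded Borel functions $f$. In
particular, $\nu(I_b)>0$ implies $\nu(I_a)>0$ for all $a\neq\overline b$. Since
$r\geq2$, every $I_a$ has positive measure.

\subsection{Distortion and counting}

The pole $p_{\mathbf a}:=\gamma_{\overline{\mathbf a}}(\infty)$ of
$\gamma_{\mathbf a}$ lies in
$I_{\overline{\mathbf a}}\subset I_{\overline{a_n}}$. Thus for some
$\lambda_{\mathbf a}>0$,
\begin{equation}\label{e:pole}
\gamma_{\mathbf a}(x)=p_{\overline{\mathbf a}}
-\frac{\lambda_{\mathbf a}}{x-p_{\mathbf a}},\qquad
\gamma_{\mathbf a}'(x)=\frac{\lambda_{\mathbf a}}{(x-p_{\mathbf a})^2}.
\end{equation}
Inverting the first formula shows that
$\lambda_{\overline{\mathbf a}}=\lambda_{\mathbf a}$.

\begin{lemm}\label{l:distortion}
On $U_{\mathbf a}$ we have $\gamma_{\mathbf a}'\asymp\lambda_{\mathbf a}$ and
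$(\log\gamma_{\mathbf a}')'=O(1)$. Moreover,
$$
\lambda_{\mathbf{ab}}\asymp\lambda_{\mathbf a}\lambda_{\mathbf b}
\ \text{ if $\mathbf{ab}$ is a word},\qquad
|I_{\mathbf a}|\asymp\lambda_{\mathbf a},\qquad
\nu(I_{\mathbf a})\asymp\lambda_{\mathbf a}^\delta.
$$
For each $\tau>0$, only finitely many words have $\lambda_{\mathbf a}\geq\tau$.
\end{lemm}

\begin{proof}
The first two bounds hold because $|x-p_{\mathbf a}|\asymp1$ on $U_{\mathbf a}$.
The chain rule then gives the estimate for $\lambda_{\mathbf{ab}}$. It follows
that the derivative of $\gamma_{a_1}\cdots\gamma_{a_{n-1}}$ is
$\asymp\lambda_{\mathbf a}$ on $I_{a_n}$. This gives the length of
$I_{\mathbf a}$ and, by~\eqref{e:conformal}, its measure. In particular
$\lambda_{\mathbf a}\lesssim1$. By~\eqref{e:pole}, the maps with
$\lambda_{\mathbf a}\geq\tau$ therefore lie in a compact set of M\"obius
transformations, and the last claim follows from discreteness.
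\end{proof}

For $0<\tau\leq1$, let $Z(\tau)$ be the set of words with
$\lambda_{\mathbf a}\leq\tau$ which have no shorter prefix with this property.
Put $\overline Z(\tau):=\{\overline{\mathbf a}\colon\mathbf a\in Z(\tau)\}$. By
Lemma~\ref{l:distortion}, every sufficiently long word has exactly one prefix in
$Z(\tau)$. Hence the intervals $I_{\mathbf a}$, $\mathbf a\in Z(\tau)$, are
disjoint and cover $\Lambda_\Gamma$. Adding one letter changes
$\lambda_{\mathbf a}$ by a bounded factor, which gives the first of the estimates
\begin{equation}\label{e:Z}
\lambda_{\mathbf a}\asymp\tau\quad\text{for }
\mathbf a\in Z(\tau)\cup\overline Z(\tau),\qquad
\#Z(\tau)\asymp\tau^{-\delta}.
\end{equation}
The second follows by summing $\nu(I_{\mathbf a})$ over $Z(\tau)$.

\begin{lemm}\label{l:count}
Every interval $J$ satisfies $\nu(J)\lesssim|J|^\delta$. If $Y$ is $Z(\tau)$ or
$\overline Z(\tau)$, then each point lies in $O(1)$ of the intervals
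$I_{\mathbf a}$, $\mathbf a\in Y$, and
\begin{equation}\label{e:count}
\#\{\mathbf a\in Y\colon I_{\mathbf a}\cap J\neq\emptyset\}
\lesssim(|J|/\tau)^\delta\quad\text{when }|J|\geq\tau.
\end{equation}
\end{lemm}

\begin{proof}
For the first claim we may assume $0<|J|\leq1$. The intervals of the words in
$Z(|J|)$ are disjoint, of length $\asymp|J|$ and measure $\asymp|J|^\delta$. So
$J$ meets $O(1)$ of them, and the claim follows.

Among the words of $Y$ whose intervals contain a given point, let $\mathbf a$ be
the shortest. Any other one has the form $\mathbf{ac}$ with
$\lambda_{\mathbf c}\asymp1$, which leaves $O(1)$ choices for $\mathbf c$.

Finally, the intervals counted in~\eqref{e:count} have measure
$\asymp\tau^\delta$, have bounded overlap, and lie in an interval of length
$O(|J|)$.
\end{proof}

\subsection{Nonconcentration of derivatives}

Nonlinearity enters through the following consequence of~\eqref{e:pole}:
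\begin{equation}\label{e:nonlinear}
\Big(\log\frac{\gamma_{\mathbf a}'}{\gamma_{\mathbf b}'}\Big)'(x)
=\frac{2(p_{\mathbf b}-p_{\mathbf a})}{(x-p_{\mathbf a})(x-p_{\mathbf b})},
\qquad x\in U_{\mathbf a}\cap U_{\mathbf b}.
\end{equation}
The denominator has absolute value $\asymp1$. The next lemma corresponds
to~\cite[Lemma~2.16]{BD}.

\begin{lemm}\label{l:triples}
Let $0<\tau\leq\rho\leq1$ and $\mathbf a\in Z(\tau)$. There are
$O(\tau^{-3\delta}\rho^{\delta/2})$ triples
$(\mathbf b,\mathbf c,\mathbf d)\in Z(\tau)^3$ such that $\mathbf{abd}$ and
$\mathbf{acd}$ are words and
\begin{equation}\label{e:close}
|\gamma_{\mathbf{ab}}'(x_{\mathbf d})-\gamma_{\mathbf{ac}}'(x_{\mathbf d})|
\leq\tau^2\rho.
\end{equation}
\end{lemm}

\begin{proof}
We have $p_{\mathbf{ac}}\in I_{\overline{\mathbf c}}$. By~\eqref{e:count}, for
each $\mathbf b$ there are $O(\tau^{-\delta}\rho^{\delta/2})$ words $\mathbf c$
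with $|p_{\mathbf{ab}}-p_{\mathbf{ac}}|\leq\sqrt\rho$. By~\eqref{e:Z}, such pairs
give $O(\tau^{-3\delta}\rho^{\delta/2})$ triples.

For any other pair, put $\psi:=\log(\gamma_{\mathbf{ab}}'/\gamma_{\mathbf{ac}}')$.
By~\eqref{e:nonlinear}, $|\psi'|\gtrsim\sqrt\rho$ on each component of
$U_{\mathbf{ab}}\cap U_{\mathbf{ac}}$. Both derivatives in~\eqref{e:close} are
$\asymp\tau^2$, so~\eqref{e:close} implies $\psi(x_{\mathbf d})=O(\rho)$. This
confines $x_{\mathbf d}$ to at most $2r$ intervals of length $O(\sqrt\rho)$.
By~\eqref{e:count} there are $O(\tau^{-\delta}\rho^{\delta/2})$ choices for
$\mathbf d$.
\end{proof}

\section{Fourier decay}

\subsection{Exponential sums over products}

The following version of Bourgain's estimate~\cite[Lemma~8.43]{Bou} assumes
nonconcentration at a single scale. Its proof occupies
\S\S\ref{s:trees}--\ref{s:product-proof} and does not involve $\Gamma$.

\begin{prop}\label{p:product}
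For each $\alpha\in(0,1]$ there are $N,k\in\mathbb N$ and
$\varepsilon_2\in(0,\alpha)$ with the following property. Let $C_0\geq1$ and
$0<\rho<1$. Let $\mu_1,\dots,\mu_k$ be Borel measures on $[C_0^{-1},C_0]$, each of
mass at most $1$, such that
\begin{equation}\label{e:collision}
(\mu_q\times\mu_q)\{(x,y)\colon|x-y|\leq\rho\}\leq\rho^\alpha,
\qquad q=1,\dots,k.
\end{equation}
Then, with $C$ depending only on $\alpha$ and $C_0$,
\begin{equation}\label{e:product}
\bigg|\int e^{i\eta x_1\cdots x_k}\,d\mu_1(x_1)\dots d\mu_k(x_k)\bigg|
\leq C\rho^{\varepsilon_2}\quad\text{for }\rho^{-N}\leq|\eta|\leq\rho^{-3N}.
\end{equation}
\end{prop}

\subsection{Binary trees}\label{s:trees}

Fix an integer $K\geq2$. For a finite set $S\subset\mathbb Z$, an
\emph{$S$-tree} is a map $x\colon\{0,1\}^S\to\mathbb R$ such that for all
$\omega\neq\omega'$,
\begin{equation}\label{e:tree}
K^{-j}\leq|x(\omega)-x(\omega')|\leq K^{1-j},
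\end{equation}
where $j$ is the smallest element of $S$ with $\omega_j\neq\omega_j'$. An
$\emptyset$-tree is a single point. We regard a tree as a random variable by
taking $\omega$ uniform, and we take different trees to be independent. Note that
if $S'\subset S$, then \emph{fixing the coordinates outside $S'$ turns an
$S$-tree into an $S'$-tree}.

We first show that large sets contain large trees. A \emph{$j$-cell} is an
interval $[aK^{-j},(a+1)K^{-j})$ with $a\in\mathbb Z$.

\begin{lemm}\label{l:extract}
Suppose that a set $A$ lies in one $0$-cell and meets $P\geq1$ of the $m$-cells.
Then there is an $S$-tree with values in $A$, where $S\subset\{1,\dots,m\}$ and
$4^mK^{\#S}\geq P$.
\end{lemm}

\begin{proof}
For $j=m,m-1,\dots,0$ we choose $S_j\subset\{j+1,\dots,m\}$ and mark $P_j$ of the
$j$-cells, each containing an $S_j$-tree with values in $A$, so that
$4^{m-j}K^{\#S_j}P_j\geq P$. Since $P_0=1$, this proves the lemma. To start, put
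$S_m:=\emptyset$ and mark the $m$-cells which meet $A$.

Given the marked $j$-cells, call a $(j-1)$-cell \emph{rich} if it contains two of
them which are not adjacent. If at least half of the marked cells lie in rich
cells, then there are at least $P_j/(2K)$ rich cells. Mark these and put
$S_{j-1}:=S_j\cup\{j\}$. In each rich cell, the $S_j$-trees from two nonadjacent
cells together form an $S_{j-1}$-tree.

Otherwise, put $S_{j-1}:=S_j$ and mark every $(j-1)$-cell which contains a marked
$j$-cell. A cell which is not rich contains at most two marked cells, so
$P_{j-1}\geq P_j/4$.
\end{proof}

All the cancellation in~\eqref{e:product} comes from the next lemma.

\begin{lemm}[Two trees]\label{l:two}
Let $n$ and $L\geq2$ be integers and $K^{n-L}\leq|\eta|\leq K^{n-2}$. Let $x$ be
an $S$-tree and $y$ an $(n-S)$-tree, where distinct elements of $S$ differ by at
least $2L+6$. Then
$$
|\E\,e^{i\eta xy}|\leq e^{-c_0\#S},\qquad c_0:=K^{-2L}/64.
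$$
\end{lemm}

\begin{proof}
Let $T\colon L^2(\{0,1\}^{n-S})\to L^2(\{0,1\}^S)$ be the integral operator with
kernel $e^{i\eta xy}$, where both cubes carry the uniform probability measure.
Since $\E\,e^{i\eta xy}=\langle T1,1\rangle$, it is enough to show that
$\|T\|\leq e^{-c_0\#S}$. We use induction on $\#S$, the case $S=\emptyset$ being
trivial.

Let $j:=\min S$. Write the argument of $x$ as $(a,\omega)$, where $a$ is the
coordinate with index $j$. Write the argument of $y$ as $(\omega',b)$, where $b$
is the coordinate with index $n-j$. Thus $a$ is the coarsest digit of $x$ and $b$
is the finest digit of $y$. Put
$$
u(a,\omega):=x(a,\omega)-x(a,0),\qquad
v(\omega',b):=y(\omega',b)-y(\omega',0).
$$
By~\eqref{e:tree} and the spacing of $S$, we have $|u|\leq K^{-j-2L-5}$ and
$|v|\leq K^{1+j-n}$. Hence $|\eta|\sup|u|\sup|v|\leq K^{-2L-6}\leq c_0$. Let
$\widetilde T$ have kernel $e^{i\eta(xy-uv)}$. Viewing $u$ and $v$ as
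multiplication operators, we get
\begin{equation}\label{e:taylor}
T=\sum_{d\geq0}\frac{(i\eta)^d}{d!}\,u^d\,\widetilde T\,v^d,
\qquad\text{so}\quad\|T\|\leq e^{c_0}\|\widetilde T\|.
\end{equation}

Since $xy-uv=x(a,\omega)y(\omega',0)+x(a,0)v(\omega',b)$, we have
$\widetilde Tf(a,\cdot)=T_af_a$. Here $T_a$ is the operator associated with the
smaller trees $x(a,\cdot)$ and $y(\cdot,0)$, and
$$
\begin{pmatrix}f_0(\omega')\\f_1(\omega')\end{pmatrix}
=H\begin{pmatrix}f(\omega',0)\\f(\omega',1)\end{pmatrix},\qquad
H:=\frac12\begin{pmatrix}1&e^{i\phi_0}\\1&e^{i\phi_1}\end{pmatrix},\qquad
\phi_a:=\eta\,x(a,0)\,v(\omega',1).
$$
By~\eqref{e:tree}, the difference $\phi:=\phi_1-\phi_0$ satisfies
$K^{-L}\leq|\phi|\leq1$ for every $\omega'$. The eigenvalues of $HH^*$ are
$\frac12(1\pm\cos\frac\phi2)$, so
$$
\|H\|=\cos(\phi/4)\leq e^{-\phi^2/32}\leq e^{-2c_0}.
$$
Therefore $\|\widetilde T\|\leq e^{-2c_0}\max_a\|T_a\|$. Together
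with~\eqref{e:taylor}, this completes the induction.
\end{proof}

\begin{lemm}[Several trees]\label{l:several}
For integers $2\leq l\leq L$ and $\kappa>0$, there is $c=c(K,L,l,\kappa)>0$ with
the following property. Let $x_q$ be an $S_q$-tree, where
$S_q\subset\{1,\dots,m\}$ and $q=1,\dots,l$. Suppose that $n$ has at least
$\kappa m^{l-1}$ representations $n=j_1+\dots+j_l$ with $j_q\in S_q$. Then
$$
|\E\,e^{i\eta x_1\cdots x_l}|\leq2e^{-cm}
\quad\text{for }K^{n-L}\leq|\eta|\leq K^{n-l}.
$$
\end{lemm}

\begin{proof}
For $l=2$, the set $S_1\cap(n-S_2)$ has at least $\kappa m$ elements. It contains
a set $S$ with the spacing required in Lemma~\ref{l:two} and
$\#S\geq\kappa m/(2L+6)$. Fix the coordinates of $x_1$ outside $S$ and those of
$x_2$ outside $n-S$, apply that lemma, and average over the fixed coordinates.

For $l\geq3$ we use induction. Let $S$ consist of those $j\in S_l$ for which
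$n-j$ has at least $\frac\kappa2m^{l-2}$ representations $j_1+\dots+j_{l-1}$. No
integer has more than $m^{l-2}$ such representations, so $\#S\geq\kappa m/2$. Fix
the coordinates of $x_l$ outside $S$ to obtain an $S$-tree $x$. By the
Cauchy--Schwarz inequality,
$$
|\E\,e^{i\eta x_1\cdots x_{l-1}x}|^2
\leq\E_{\omega,\omega'}\big|\E\,e^{i\eta'x_1\cdots x_{l-1}}\big|,
\qquad\eta':=\eta\,\big(x(\omega)-x(\omega')\big).
$$
The diagonal $\omega=\omega'$ has probability at most $2^{-\kappa m/2}$. Off the
diagonal, \eqref{e:tree} gives $K^{n-j-L}\leq|\eta'|\leq K^{n-j-(l-1)}$ for some
$j\in S$. The inductive hypothesis then applies with $n-j$ in place of $n$. The
right-hand side is thus at most $2^{-\kappa m/2}+2e^{-c'm}$, where
$c'=c(K,L,l-1,\kappa/2)$. Take square roots and average over the fixed
coordinates.
\end{proof}

\subsection{Sums of scales}

To find the representations needed in Lemma~\ref{l:several} we use a weak form of
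the classical local limit theorem (compare~\cite[Chapter~VII]{Pet}). We include
the usual Fourier proof.

\begin{lemm}\label{l:llt}
For each $\theta\in(0,1]$ there is an integer $N\geq27$ with the following
property. Let $l\geq N$, and let $X_1,\dots,X_l$ be independent random variables
in $[0,1]$ with densities at most $1/\theta$. Then their sum has a continuous
density, which is at least $1/(30\sqrt l)$ at all points within distance $2$ of
its mean.
\end{lemm}

\begin{proof}
Put $\chi_q(\xi):=\E\,e^{i\xi(X_q-\E X_q)}$. Plancherel's theorem gives
$\int|\chi_1\chi_2|\leq2\pi/\theta$. So the density is continuous, and its value
at the mean plus $z$ is
$$
\frac1{2\pi}\Re\int e^{-i\xi z}\chi_1(\xi)\cdots\chi_l(\xi)\,d\xi.
$$
Let $|z|\leq2$. For $|\xi|\leq1$ we have $\Re\chi_q\geq1-\xi^2/2$ and
$|\Im\chi_q|\leq|\xi|^3/6$, hence $|\arg\chi_q|\leq|\xi|^3/3$. On
$|\xi|\leq l^{-1/3}$ the integrand thus has argument in $[-1,1]$, and its real
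part is at least half its modulus. On $|\xi|\leq l^{-1/2}$ the modulus is at
least $(1-\frac1{2l})^l\geq\frac12$. The range $|\xi|\leq l^{-1/3}$ therefore
contributes at least $\frac12l^{-1/2}$ to the real part of the integral.

Now let $|\xi|\geq l^{-1/3}$ and put $\sigma:=\theta l^{-1/3}/10$. Write
$|\chi_q(\xi)|=\E\cos(\xi X_q-\psi)$ with $\psi\in\mathbb R$. The set of
$x\in[0,1]$ for which $\xi x-\psi$ is within $\sigma$ of $2\pi\mathbb Z$ has
length at most
$$
\Big(\frac{|\xi|}{2\pi}+2\Big)\frac{2\sigma}{|\xi|}
\leq5\sigma l^{1/3}=\frac\theta2.
$$
So $X_q$ lies in it with probability at most $\frac12$, and
$|\chi_q(\xi)|\leq\frac12(1+\cos\sigma)\leq e^{-\sigma^2/4}$. The integral over
this range has absolute value at most
$$
\frac{2\pi}\theta\exp\Big(-\frac{\theta^2(l-2)}{400\,l^{2/3}}\Big).
$$
For $N$ large this is below $\frac14l^{-1/2}$, and the density is at least
$1/(8\pi\sqrt l)$.
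\end{proof}

\subsection{Proof of Proposition~\ref{p:product}}\label{s:product-proof}

Put $\theta:=\alpha/2$, choose $K$ with $K^{\alpha/8}\geq4$, take $N$ from
Lemma~\ref{l:llt}, and put $k:=\lceil6N/\theta\rceil$. These depend only on
$\alpha$. Let $m$ be the least integer with $K^{-m}\leq\rho$, and let $\Delta$ be
the left-hand side of~\eqref{e:product}. We may assume that $m$ is large in terms
of $\alpha,C_0$. As we will take $\varepsilon_2\leq\alpha/8$, we may also assume
that $\Delta\geq\rho^{\alpha/8}$.

\smallskip\noindent
1. We claim that there are $S_q$-trees $x_q$ with values in $[C_0^{-1},C_0]$ such
that
\begin{equation}\label{e:to-trees}
S_q\subset\{1,\dots,m\},\qquad\#S_q\geq\theta m,\qquad
|\E\,e^{i\eta x_1\cdots x_k}|\geq2^{-k}\Delta.
\end{equation}
Suppose that $\mu_1,\dots,\mu_{q-1}$ have been replaced by the laws of such
trees, and that the integral now has modulus at least $2^{1-q}\Delta$. Write this
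modulus as $\int f\,d\mu_q$, where $f$ is the integral over the other variables
times a constant of modulus one. Since $|f|\leq1$, the set
$$
\{x\in[C_0^{-1},C_0]\colon\Re f(x)\geq2^{-q}\Delta\}
$$
has $\mu_q$-measure at least $2^{-q}\Delta$. Its intersection $A$ with some
$0$-cell has measure at least $2^{-k}\Delta/(C_0+1)$.

If $A$ meets $P$ of the $m$-cells, then the Cauchy--Schwarz inequality
and~\eqref{e:collision} give $\mu_q(A)^2\leq P\rho^\alpha$. For large $m$ it
follows that
$$
P\geq4^{-k}(C_0+1)^{-2}\rho^{-3\alpha/4}\geq K^{5\alpha m/8}.
$$
Lemma~\ref{l:extract} gives an $S_q$-tree with values in $A$ and
$\#S_q\geq\theta m$. After replacing $\mu_q$ by its law, the integral has modulus
at least $2^{-q}\Delta$. This proves~\eqref{e:to-trees}.

\smallskip\noindent
2. Take $j_q$ uniform in $S_q$ and $V_q$ uniform in $[0,1]$, all independent. The
variable $X_q:=(j_q-V_q)/m$ lies in $[0,1]$ and has density at most $1/\theta$,
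so $\theta/2\leq\E X_q\leq1$. For large $m$ we have
$N-1<m^{-1}\log_K|\eta|\leq3N$. Hence there is a least $l$ with
$$
\E(X_1+\dots+X_l)\geq m^{-1}\log_K|\eta|,
$$
and it satisfies $N\leq l\leq k$. The two sides differ by at most $1$.

Fix the values of $x_{l+1},\dots,x_k$ and put
$$
\eta':=\eta\,x_{l+1}\cdots x_k,\qquad w:=\log_K|\eta'|+l.
$$
For large $m$ we have $\big|w-\log_K|\eta|\big|\leq k+k\log_KC_0\leq m$. By
Lemma~\ref{l:llt}, the density of $\sum_{q\leq l}(j_q-V_q)$ at $w$ is at least
$1/(30m\sqrt l)$. This density equals
$$
\sum_{n\in\mathbb Z}\mathbb P(j_1+\dots+j_l=n)\,B(n-w),
$$
where $B$ is the density of $V_1+\dots+V_l$. The function $B$ is continuous,
bounded by $1$, and supported in $[0,l]$. So some integer $n\in[w,w+l]$ has
probability at least $1/(60k^2m)$. It then has at least $\kappa m^{l-1}$
representations, where $\kappa:=\theta^k/(60k^2)$.

\smallskip\noindent
3. We have $K^{n-2l}\leq|\eta'|\leq K^{n-l}$. Lemma~\ref{l:several} with $L=2k$
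gives $|\E\,e^{i\eta'x_1\cdots x_l}|\leq2e^{-cm}$. Taking the minimum over
$2\leq l\leq k$, we may assume that $c>0$ depends only on $\alpha$. Averaging
over $x_{l+1},\dots,x_k$ and using~\eqref{e:to-trees}, we obtain
$\Delta\leq2^{k+1}e^{-cm}$. This proves~\eqref{e:product} with
$\varepsilon_2:=\min(\alpha/8,\,c/\log K)$.\qed

\subsection{Proof of Theorem~\ref{t:fourier}}\label{s:fourier-end}

In this subsection constants may also depend on $C_{\varphi,g}$. Only the
restrictions of $\varphi$ and $g$ to $\mathcal I$ will be used. After multiplying
$g$ by $(1+x^2)^{-\delta}$, we have to bound
$$
\mathcal J:=\int e^{i\xi\varphi}g\,d\nu,
$$
and we may assume that $|\xi|$ is large. Take $N,k,\varepsilon_2$ from
Proposition~\ref{p:product} with $\alpha:=\delta/4$, and define $\tau,\rho,Z$ by
$$
|\xi|=\tau^{-2k-3/2},\qquad\rho:=\tau^{1/(5N)},\qquad Z:=Z(\tau).
$$

\noindent
1. We cut words into $2k+1$ blocks from $Z$. For
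$\mathbf A=(\mathbf a_0,\dots,\mathbf a_k)\in Z^{k+1}$ we use the following
notation:
\begin{itemize}
\item $Z_q$ is the set of $\mathbf b\in Z$ such that
$\mathbf a_{q-1}\mathbf b\mathbf a_q$ is a word;
\item $\mathbf B=(\mathbf b_1,\dots,\mathbf b_k)$ runs over
$Z_1\times\dots\times Z_k$;
\item $\gamma_{\mathbf{AB}}$ is the map of the word
$\mathbf a_0\mathbf b_1\mathbf a_1\mathbf b_2\dots\mathbf a_{k-1}\mathbf b_k$;
\item $\nu_{\mathbf A}$ is the restriction of $\nu$ to $I_{\mathbf a_k}$,
normalized to have mass $1$;
\item $\E_{\mathbf A}$ is the average over $Z^{k+1}$.
\end{itemize}
The intervals $\gamma_{\mathbf{AB}}(I_{\mathbf a_k})$ are disjoint and cover
$\Lambda_\Gamma$. By~\eqref{e:conformal},
$$
\mathcal J=\sum_{\mathbf A,\mathbf B}\int_{I_{\mathbf a_k}}
e^{i\xi\varphi\circ\gamma_{\mathbf{AB}}}\,
(g\circ\gamma_{\mathbf{AB}})(\gamma_{\mathbf{AB}}')^\delta\,d\nu.
$$
By Lemma~\ref{l:distortion}, the amplitude
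$(g\circ\gamma_{\mathbf{AB}})(\gamma_{\mathbf{AB}}')^\delta$ and its derivative
are $O(\tau^{2k\delta})$ on $I_{\mathbf a_k}$. This interval has length
$\asymp\tau$ and measure $\asymp\tau^\delta\asymp1/\#Z$. Replacing each amplitude
by its value at $x_{\mathbf a_k}$, we get
$$
|\mathcal J|\lesssim\tau+\E_{\mathbf A}\,(\#Z)^{-k}\sum_{\mathbf B}
\bigg|\int e^{i\xi\varphi\circ\gamma_{\mathbf{AB}}}\,d\nu_{\mathbf A}\bigg|.
$$
Apply the Cauchy--Schwarz inequality and expand the square:
\begin{equation}\label{e:square}
|\mathcal J|^2\lesssim\tau^2+\E_{\mathbf A}\iint\bigg|(\#Z)^{-k}\sum_{\mathbf B}
e^{i\xi(\varphi(\gamma_{\mathbf{AB}}(x))-\varphi(\gamma_{\mathbf{AB}}(y)))}
\bigg|\,d\nu_{\mathbf A}(x)\,d\nu_{\mathbf A}(y).
\end{equation}

\noindent
2. Let $x,y\in I_{\mathbf a_k}$. By the mean value theorem and the chain rule,
there are points $z_q\in I_{\mathbf a_q}$ with
$$
\varphi(\gamma_{\mathbf{AB}}(x))-\varphi(\gamma_{\mathbf{AB}}(y))
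=(x-y)\,\varphi'(z_0)\prod_{q=1}^k\gamma_{\mathbf a_{q-1}\mathbf b_q}'(z_q).
$$
Moving $z_q$ to $x_{\mathbf a_q}$ multiplies each factor by $1+O(\tau)$, by
Lemma~\ref{l:distortion} and the assumptions on $\varphi$. Put
$$
\zeta_q(\mathbf b):=\tau^{-2}\gamma_{\mathbf a_{q-1}\mathbf b}'(x_{\mathbf a_q})
\asymp1,\qquad
\eta:=\xi\tau^{2k}\varphi'(x_{\mathbf a_0})(x-y).
$$
Then $|\eta|\asymp\tau^{-3/2}|x-y|\lesssim\tau^{-1/2}$, and the phase
in~\eqref{e:square} equals
$\eta\,\zeta_1(\mathbf b_1)\cdots\zeta_k(\mathbf b_k)+O(\tau^{1/2})$. Let $\mu_q$
place mass $1/\#Z$ at $\zeta_q(\mathbf b)$ for each $\mathbf b\in Z_q$. Up to an
error $O(\tau^{1/2})$, the integrand in~\eqref{e:square} is the left-hand side
of~\eqref{e:product}.

\smallskip\noindent
3. By Lemma~\ref{l:triples}, the average over $\mathbf A$ of the left-hand side
of~\eqref{e:collision} is $O(\rho^{\delta/2})$ for each $q$. By Markov's
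inequality, \eqref{e:collision} holds for all but a proportion
$O(\rho^{\delta/4})$ of the tuples $\mathbf A$.

By Lemma~\ref{l:count}, the pairs with $|x-y|\leq\tau^{5/4}$ have
$\nu_{\mathbf A}\times\nu_{\mathbf A}$-measure $O(\tau^{\delta/4})$. For the
other pairs $\tau^{-1/4}\lesssim|\eta|\lesssim\tau^{-1/2}$. For small $\tau$ this
puts $|\eta|$ in $[\tau^{-1/5},\tau^{-3/5}]=[\rho^{-N},\rho^{-3N}]$.

We bound the integrand in~\eqref{e:square} by $1$ in these two exceptional cases,
and use Proposition~\ref{p:product} otherwise. The result is
$$
|\mathcal J|^2\lesssim\tau^{1/2}+\rho^{\delta/4}+\tau^{\delta/4}
+\rho^{\varepsilon_2}\lesssim\rho^{\varepsilon_2}.
$$
Theorem~\ref{t:fourier} follows with
$$
\varepsilon_1:=\frac{\varepsilon_2}{5N(4k+3)},
$$
which depends only on $\delta$.\qed

\section{Spectral gap}\label{s:gap}

\subsection{Eigenfunctions of the transfer operator}

On the space of square integrable holomorphic functions on
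$\bigcup_bD_b^\circ$, define
$$
\mathcal L_su(z):=\sum_{a\neq\overline b}\gamma_a'(z)^su(\gamma_a(z)),
\qquad z\in D_b^\circ,
$$
using the branch of $\log\gamma_a'$ which is real on $I_b$. This operator is of
trace class, and $Z_M(s)=\det(I-\mathcal L_s)$ for all $s\in\mathbb C$;
see~\cite[Lemma~15.7 and Theorem~15.10]{Bor}.

Suppose that
\begin{equation}\label{e:zero}
Z_M(s)=0,\qquad s=\delta-\beta+it,\qquad0\leq\beta\leq\tfrac12,\qquad|t|\geq1.
\end{equation}
Then $u=\mathcal L_su$ for some $u\neq0$. Since
$\gamma_a(D_b)\subset D_a^\circ$ for $a\neq\overline b$, this equation extends
$u$ holomorphically to a neighborhood of the closed disks. By the identity
theorem $u$ does not vanish identically on $\mathcal I$, and we normalize
$\sup_{\mathcal I}|u|=1$. The constants below do not depend on $s$ or $u$.

For $0<\tau\leq1$ and $x\in\mathcal I$ we have
\begin{equation}\label{e:refined}
u(x)=\sum_{\mathbf a\in\overline Z(\tau)\colon x\in U_{\mathbf a}}
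\gamma_{\mathbf a}'(x)^su(\gamma_{\mathbf a}(x)).
\end{equation}
Indeed, start from $u=\mathcal L_su$, which is a sum over words of one letter.
Whenever a term has $\lambda_{\mathbf a}>\tau$, apply the same equation at
$\gamma_{\mathbf a}(x)$. This replaces $\mathbf a$ by all words $b\mathbf a$ with
$b\in\mathcal A$. By Lemma~\ref{l:distortion} the process terminates. It leaves
the words with $\lambda_{\mathbf a}\leq\tau$ which have no shorter suffix with
this property. As $\lambda_{\overline{\mathbf a}}=\lambda_{\mathbf a}$, these are
the words of $\overline Z(\tau)$.

By~\eqref{e:Z}, the sum in~\eqref{e:refined} has $O(\tau^{-\delta})$ terms, and
$|\gamma_{\mathbf a}'(x)^s|\asymp\tau^{\delta-\beta}$.

\begin{lemm}\label{l:eigen}
We have $\sup_{\mathcal I}|u'|\lesssim|t|$ and
$\|u\|_{L^2(\nu)}\lesssim|t|^{\beta-\varepsilon_1/4}$.
\end{lemm}

\begin{proof}
Differentiating~\eqref{e:refined} and using Lemma~\ref{l:distortion}, we find
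$$
\sup_{\mathcal I}|u'|\lesssim\tau^{-\beta}|t|
+\tau^{1-\beta}\sup_{\mathcal I}|u'|.
$$
Taking $\tau$ to be a small constant, we absorb the last term and get the first
bound.

Now take $\tau:=1/|t|$. Then~\eqref{e:refined} gives
$$
\int|u|^2\,d\nu=\tau^{2\delta-2\beta}
\sum_{\mathbf a,\mathbf b\in\overline Z(\tau)}
\int_{U_{\mathbf a}\cap U_{\mathbf b}}
e^{it\log(\gamma_{\mathbf a}'/\gamma_{\mathbf b}')}g_{\mathbf a,\mathbf b}\,d\nu,
$$
where
$$
g_{\mathbf a,\mathbf b}:=
(\tau^{-2}\gamma_{\mathbf a}'\gamma_{\mathbf b}')^{\delta-\beta}\,
(u\circ\gamma_{\mathbf a})\,\overline{(u\circ\gamma_{\mathbf b})}.
$$
By the first bound and Lemma~\ref{l:distortion}, $g_{\mathbf a,\mathbf b}$ has
$C^1$ norm $O(1)$ on $U_{\mathbf a}\cap U_{\mathbf b}$.

Since $p_{\mathbf b}\in I_{\overline{\mathbf b}}$, \eqref{e:count} shows that
there are $O(\tau^{-2\delta}\tau^{\delta/2})$ pairs with
$|p_{\mathbf a}-p_{\mathbf b}|\leq\sqrt\tau$. For these we bound the integral by
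$O(1)$.

For any other pair, consider a component $I_e$ of
$U_{\mathbf a}\cap U_{\mathbf b}$. By~\eqref{e:nonlinear}, the phase on $I_e$ is
a constant plus $\xi\varphi$, where
$$
\xi:=t(p_{\mathbf b}-p_{\mathbf a}),\qquad|\xi|>\tau^{-1/2},\qquad
\|\varphi\|_{C^2(I_e)}\lesssim1,\qquad|\varphi'|\asymp1.
$$
On the rest of $\mathcal I$ take $\varphi(x)=x$ and amplitude $0$. The bound
proved in \S\ref{s:fourier-end} shows that the integral over $I_e$ is
$O(\tau^{\varepsilon_1/2})$. Altogether
$$
\int|u|^2\,d\nu\lesssim\tau^{-2\beta}(\tau^{\delta/2}+\tau^{\varepsilon_1/2}),
$$
which gives the second bound because $\varepsilon_1<\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:gap}}

Put $\varepsilon_0:=\varepsilon_1/13$, and suppose that~\eqref{e:zero} holds with
$\beta\leq\varepsilon_0$. Take $\tau:=|t|^{-2}$. By Lemma~\ref{l:eigen}, $u$
varies by $O(|t|^{-1})$ on each $I_{\mathbf a}$ with
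$\mathbf a\in\overline Z(\tau)$. Hence
$$
\sup_{I_{\mathbf a}}|u|\lesssim\tau^{-\delta}\int_{I_{\mathbf a}}|u|\,d\nu
+|t|^{-1}.
$$
Insert this into~\eqref{e:refined}. The intervals have bounded overlap by
Lemma~\ref{l:count}, so the $L^2$ bound of Lemma~\ref{l:eigen} gives
$$
1=\sup_{\mathcal I}|u|
\lesssim|t|^{2\beta}\Big(\int|u|\,d\nu+|t|^{-1}\Big)
\lesssim|t|^{3\beta-\varepsilon_1/4}\leq|t|^{-\varepsilon_1/52}.
$$
Thus $|t|=O(1)$, and the zeroes of $Z_M$ with
$\delta-\varepsilon_0\leq\Re s\leq\delta$ lie in a bounded set. There are no
zeroes with $\Re s>\delta$, where the product converges absolutely. Since $Z_M$
is entire and not identically zero, it has finitely many zeroes with
$\Re s>\delta-\varepsilon_0$.\qed

\begin{thebibliography}{ARW23}

\bibitem[ARW23]{ARW} A.~Algom, F.~Rodriguez Hertz, and Z.~Wang,
\emph{Polynomial Fourier decay and a cocycle version of Dolgopyat's method for
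self conformal measures}, arXiv:2306.01275.

\bibitem[BKS24]{BKS} S.~Baker, O.~Khalil, and T.~Sahlsten,
\emph{Fourier decay from $L^2$-flattening}, preprint, 2024.

\bibitem[Bor16]{Bor} D.~Borthwick,
\emph{Spectral theory of infinite-area hyperbolic surfaces}, second edition,
Birkh\"auser, 2016.

\bibitem[Bou10]{Bou} J.~Bourgain,
\emph{The discretized sum-product and projection theorems},
J. Anal. Math. \textbf{112} (2010), 193--236.

\bibitem[BD17]{BD} J.~Bourgain and S.~Dyatlov,
\emph{Fourier dimension and spectral gaps for hyperbolic surfaces},
Geom. Funct. Anal. \textbf{27} (2017), 744--771.

\bibitem[CD26]{CD} A.~Cohen and S.~Dyatlov,
\emph{A $1/40$ spectral gap for surfaces with $\delta=1/2$}, arXiv:2609.30261.

\bibitem[Do98]{Dol} D.~Dolgopyat,
\emph{On decay of correlations in Anosov flows},
Ann. of Math. \textbf{147} (1998), 357--390.

\bibitem[DJ17]{DJ17} S.~Dyatlov and L.~Jin,
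\emph{Resonances for open quantum maps and a fractal uncertainty principle},
Comm. Math. Phys. \textbf{354} (2017), 269--316.

\bibitem[DJ18]{DJ18} S.~Dyatlov and L.~Jin,
\emph{Dolgopyat's method and the fractal uncertainty principle},
Anal. PDE \textbf{11} (2018), 1457--1485.

\bibitem[DZa16]{DZa} S.~Dyatlov and J.~Zahl,
\emph{Spectral gaps, additive energy, and a fractal uncertainty principle},
Geom. Funct. Anal. \textbf{26} (2016), 1011--1094.

\bibitem[DZw17]{DZw} S.~Dyatlov and M.~Zworski,
\emph{Fractal uncertainty for transfer operators}, arXiv:1710.05430.

\bibitem[FW03]{FW} H.~Furstenberg and B.~Weiss,
\emph{Markov processes and Ramsey theory for trees},
Combin. Probab. Comput. \textbf{12} (2003), 547--563.

\bibitem[GKZ21]{GKZ} L.~Guth, N.~H.~Katz, and J.~Zahl,
\emph{On the discretized sum-product problem},
Int. Math. Res. Not. (2021), 9769--9785.

\bibitem[JNS20]{JNS} D.~Jakobson, F.~Naud, and L.~Soares,
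\emph{Large covers and sharp resonances of hyperbolic surfaces},
Ann. Inst. Fourier \textbf{70} (2020), 523--596.

\bibitem[LS26]{LS} F.~Lequen and T.~Sahlsten,
\emph{Quantitative Fourier decay for Patterson--Sullivan measures of dimension
larger than $1/2$}, arXiv:2607.18010.

\bibitem[Na05]{Naud} F.~Naud,
\emph{Expanding maps on Cantor sets and analytic continuation of zeta functions},
Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 116--153.

\bibitem[OR26]{OR} W.~O'Regan,
\emph{Bourgain's projection theorem over normed division algebras},
arXiv:2603.29145.

\bibitem[OSS23]{OSS} T.~Orponen, N.~de Saxc\'e, and P.~Shmerkin,
\emph{On the Fourier decay of multiplicative convolutions}, arXiv:2309.03068.

\bibitem[PST11]{PST} J.~Pach, J.~Solymosi, and G.~Tardos,
\emph{Remarks on a Ramsey theory for trees}, arXiv:1107.5301.

\bibitem[Pe75]{Pet} V.~V.~Petrov,
\emph{Sums of independent random variables}, Springer, 1975.

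\bibitem[So26]{So} L.~Soares,
\emph{Resonance counting and spectral gaps for hyperbolic surfaces via Fourier
decay}, arXiv:2610.17276.

\end{thebibliography}

\end{document}
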